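# Asymptotic equivalence for stochastic reaction-diffusion systems under minimal smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of $m$ stochastic heat equations with an unknown non-linear reaction function is observed for unit time on a circle of length $L\to\infty$. We prove that this experiment is globally asymptotically equivalent, in Le Cam's sense, to a two-stage Gaussian white noise model if and only if the Hölder smoothness $\beta$ of the reaction function exceeds $m/2-3$. For up to six components every $\beta>0$ is therefore admissible, whereas regression in $m$ variables requires $\beta>m/2$. The equivalence is obtained by reweighting the score sequentially until its quadratic variation is deterministic. The probabilistic input is a concentration bound for the occupation measure at all scales, which holds for bounded measurable reaction functions. It rests on the Gaussian Poincaré inequality, regularisation by noise and local non-determinism.

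*MSC:* 62B15, 60H15, 62G20.

*Keywords:* Le Cam distance, stochastic heat equation, occupation measure, Poincaré inequality, non-parametric estimation.

## 1. Introduction

### 1.1. Overview

Much of non-parametric decision theory is developed in the Gaussian white noise model. It carries over to any other model whose Le Cam distance from white noise tends to zero. We ask when this is the case for the reaction-diffusion system

$$
\mathrm du_t=\tfrac12\partial_x^2u_t\,\mathrm dt+f(u_t)\,\mathrm dt+\mathrm dW_t,\qquad t\in[0,1],\qquad u_0=0, \tag{1.1}
$$

on the circle $\Lambda=\mathbb R/L\mathbb Z$. Here $u$ takes values in $\mathbb R^m$, the noise consists of $m$ independent space-time white noises, and $f\colon\mathbb R^m\to\mathbb R^m$ is unknown. The whole field $u$ is observed and $L\to\infty$. After rescaling space, this is an equation on the unit circle with vanishing diffusivity and noise level.

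Non-parametric inference on $f$ has been studied for scalar equations. Hildebrandt and Trabs [15] analyse least squares estimators over a growing time horizon. For a fixed horizon, Gaudlitz [13] treats pointwise estimation. Altmeyer and Gaudlitz [1] prove optimal posterior contraction rates and a Bernstein–von Mises theorem. These results concern particular procedures. To our knowledge, asymptotic equivalence has not been established for (1.1), even for $m=1$ and smooth $f$.

Asymptotic equivalence usually requires a minimal smoothness. It holds for regression [4] and density estimation [20] on an interval if $\beta>1/2$, and it fails at $\beta=1/2$ [5]. For regression in $m$ variables the threshold is $m/2$ [22]. Scalar diffusions are treated in [12, 8], and $m$-dimensional ergodic diffusions in [9], under a condition at least as strong as $\beta>m/2$.

We show that the threshold for (1.1) is exactly $m/2-3$. Above it, equivalence holds over the entire Hölder ball. At and below it, the observation of $u$ cannot reproduce white noise at any noise level of order $L^{-1/2}$. The reason for the gain is geometric. A regression design is a finite set, while the range of $u$ has dimension $\min(m,6)$, compare [18, 10].

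The observed Fisher information in (1.1) is the occupation measure of $u$. We control its fluctuations by the Poincaré inequality. This technique is used for spatial averages by Chen, Khoshnevisan, Nualart and Pu [7], and for the observed Fisher information by Gaudlitz and Reiß [14]. The bounds on the Malliavin derivative in those papers depend on Lipschitz constants of the coefficients. We obtain a bound in terms of $\|f\|_\infty$ from an averaging estimate of the kind found in [11, 6, 2].

Concentration alone does not suffice, because the design is generated by the noise and its law depends on $f$. We therefore cancel the error in the Fisher information of each time interval by reweighting the score in the next one. The weights are triangular across scales, as is the orthonormalisation in [22]. Finally, the design law is estimated from white noise by simulating the equation on a shorter arc.

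Subsection 1.2 fixes the setting. Section 2 states the equivalence theorem and its converse, and Subsection 2.3 explains the steps of the proof. The details are in Appendices A–C.

### 1.2. Setting and guiding example

Let $L\in\mathbb N$. For bounded measurable $f$, Girsanov's theorem provides a weak solution of (1.1) that is unique in law. Its law $\mathrm P_f$ satisfies

$$
\frac{\mathrm d\mathrm P_f}{\mathrm d\mathrm P_0}=\exp\Big(\int_0^1\!\!\int_\Lambda f(u)\cdot W^0(\mathrm dt,\mathrm dx)-\frac12\int_0^1\!\!\int_\Lambda|f(u)|^2\,\mathrm dx\,\mathrm dt\Big), \tag{1.2}
$$

where $\mathrm dW^0_t=\mathrm du_t-\frac12\partial_x^2u_t\,\mathrm dt$ is observable. We write $(\mathcal F_t)$ for the filtration.

**1.1. Assumption.** *$K\subset\mathbb R^m$ is a closed cube, and $0\notin K$ if $m\ge4$. The known function $f_*$ is bounded, measurable and zero on $K$. For fixed $\beta,M>0$ the parameter set is*

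$$
\mathscr F=\{f:\ f=f_*\text{ outside }K,\ \|f|_K\|_{C^\beta}\le M\}.
$$

The restriction for $m\ge4$ excludes the singularity of the occupation density at the initial value.

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. For a random variable $X$ and a deterministic $b$, the notation $X\prec b$ means

$$
\|X\|_{L^k}\le C_{k,\eta}L^\eta b\qquad\text{for all }k\ge1,\ \eta>0.
$$

This relation is preserved under maxima over polynomially many variables. A quantity is *negligible* if it is $\prec L^{-N}$ for every $N$. Constants never depend on $L$, on $f\in\mathscr F$ or on running indices.

**1.2. Definition.** For an interval $I\subset[0,1]$, the occupation measure and its mean per unit length are

$$
\ell_I(\varphi)=\int_I\int_\Lambda\varphi(u(t,x))\,\mathrm dx\,\mathrm dt,\qquad \mu_{f,I}=L^{-1}\mathrm E_f[\ell_I].
$$

By (1.2), $\mu_{f,I}$ has a Lebesgue density, which we denote by the same symbol. We put $\mu_f=\mu_{f,[0,1]}$. The family $\mathcal I$ consists of the non-degenerate intervals in $[0,1]$ with endpoints in $(4L)^{-1}\mathbb Z$ and right endpoint at least $1/4$.

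**1.3. Lemma.** *Under Assumption 1.1 there is a constant $\mu_*>0$ such that $\mu_{f,I}\ge4\mu_*|I|$ almost everywhere on $K$, for all $L$, $f\in\mathscr F$ and $I\in\mathcal I$.*

For experiments $\mathcal E=(\mathrm P_f)$ and $\mathcal G=(\mathrm Q_f)$ with a common parameter set, the deficiency is

$$
\delta(\mathcal E,\mathcal G)=\inf_{\mathsf K}\sup_f\|\mathsf K\mathrm P_f-\mathrm Q_f\|_{\rm TV},
$$

where $\mathsf K$ runs through all Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies [17]. We write $\mathcal E_L\approx\mathcal G_L$ if $\Delta(\mathcal E_L,\mathcal G_L)\to0$.

For $0\le w\in L^1(K)$, let $\mathrm N_f(w)$ be the law of

$$
\mathrm dY(y)=\sqrt{w(y)}\,f(y)\,\mathrm dy+\mathrm dB(y),\qquad y\in K,
$$

where $\mathrm dB$ is $\mathbb R^m$-valued white noise. This is the Gaussian shift with information form $\int v\cdot v'\,w$. By sufficiency, independent observations from $\mathrm N_f(w)$ and $\mathrm N_f(w')$ are together equivalent to one from $\mathrm N_f(w+w')$.

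**Example (scalar equation).** Let $m=1$ and $f_*=0$, and let $K$ be any compact interval. Then $\mathscr F$ is a Hölder ball of reaction functions supported in $K$. For $\beta<1$ its elements need not be Lipschitz on any subinterval.

## 2. Main results

We first define the Gaussian experiment and state the equivalence. We then show that the smoothness condition is necessary, and finally describe the proof.

### 2.1. Construction of the Gaussian experiment and the equivalence theorem

Formula (1.2) suggests white noise with weight $L\mu_f$. This weight depends on the parameter, so we use a two-stage experiment as in Dalalyan and Reiß [8]. A *pilot* is a possibly randomised estimator that takes finitely many values in $\mathscr F$.

**2.1. Definition.** In the experiment $\mathcal G_L$ one observes $Y^0\sim\mathrm N_f(L\mu_*)$ and a pilot $\tilde f$ computed from $Y^0$. Conditionally on these, one observes $Y^1\sim\mathrm N_f(L\mu_{\tilde f}-L\mu_*)$.

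The total weight is thus $L\mu_{\tilde f}$. Let $\mathcal E_L=(\mathrm P_f)_{f\in\mathscr F}$.

**2.2. Theorem.** *Under Assumption 1.1, let $\beta>m/2-3$. Then the pilot can be chosen such that*

$$
\Delta(\mathcal E_L,\mathcal G_L)\to0,\qquad L\to\infty.
$$

Locally, the limit is an ordinary Gaussian shift. The neighbourhoods $\mathcal U_L(g)\subset\mathscr F$ in the next statement are defined in (2.2).

**2.3. Corollary.** *Under the assumptions of Theorem 2.2,*

$$
\sup_{g\in\mathscr F}\Delta\big((\mathrm P_f)_{f\in\mathcal U_L(g)},\ (\mathrm N_f(L\mu_g))_{f\in\mathcal U_L(g)}\big)\to0.
$$

*Both $\mathcal E_L$ and $\mathcal G_L$ admit pilots $\hat f$ such that $f\in\mathcal U_L(\hat f)$ with probability tending to one, uniformly over $\mathscr F$.*

**Example (continued).** For the scalar equation, Theorem 2.2 applies to every $\beta>0$. For any uniformly bounded sequence of loss functions, the minimax risks in $\mathcal E_L$ and $\mathcal G_L$ therefore differ by $o(1)$. The same holds for systems with at most six components.

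### 2.2. Sharpness

**2.4. Theorem.** *Under Assumption 1.1, let $0<\beta\le m/2-3$. Then for every constant $w>0$,*

$$
\liminf_{L\to\infty}\ \delta\big(\mathcal E_L,(\mathrm N_f(Lw))_{f\in\mathscr F}\big)>0.
$$

*In particular, $\mathcal E_L\approx\mathcal G_L$ fails for every choice of pilot.*

The proof in Appendix B.4 uses the holes in the range of $u$. The range meets at most of order $Lr^{-6}$ cubes of side $r$. It therefore misses most cubes in $K$ once $r$ is a small multiple of $L^{-1/(m-6)}$. White noise still detects oscillations of height $r^\beta$ at this scale if $Lr^{2\beta}\gtrsim1$.

### 2.3. Major steps in the proof of the equivalence theorem

Divide $K$ into $2^{jm}$ congruent cubes, called the cubes of generation $j$. Let $V_j\subset L^2(K;\mathbb R^m)$ consist of the functions that are polynomials of degree at most $\lfloor\beta\rfloor$ on each of them, extended by zero outside $K$. We write $\|\cdot\|$ for the $L^2(K)$-norm, $\Pi_j$ for the orthogonal projection onto $V_j$, and $v_j=(\Pi_j-\Pi_{j-1})v$ with $\Pi_{-1}=0$. Taylor's formula gives

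$$
\sup_K|f-\Pi_jf|\lesssim2^{-j\beta},\qquad f\in\mathscr F.
$$

A signed measure $\nu$ is identified with the form $\nu(v,v')=\int v\cdot v'\,\mathrm d\nu$. Its operator norm on $V_j$ is denoted by $\|\nu\|_j$. Put

$$
q=\min(m,6),\qquad n_j=2^{j(m-q)},\qquad e_j(I)=(L|I|n_j)^{1/2}+n_j.
$$

#### 2.3.1. Concentration of the observed Fisher information

We allow the reaction to be switched off on part of the circle.

**2.5. Proposition.** *Under Assumption 1.1, let $u$ solve (1.1) with reaction term $\chi(x)f(u)$, where $f\in\mathscr F$ and $\chi\colon\Lambda\to[0,1]$ is measurable. Let $\mathcal O$ be an arc of integer length $L'\le L$, and let $\ell$ be the occupation measure of $u$ on $I\times\mathcal O$. For fixed $N$, uniformly in $I\in\mathcal I$ and $2^j\le L^N$,*

$$
\|\mathrm E\ell\|_j\prec L'|I|,\qquad \|\ell-\mathrm E\ell\|_j\prec(L'|I|n_j)^{1/2}+n_j.
$$

*If $\chi=1$ within distance $\sqrt L$ of $\mathcal O$, then $\|\mathrm E\ell-L'\mu_{f,I}\|_j$ is negligible.*

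#### 2.3.2. Sequential reweighting

For the rest of this section let $\beta>m/2-3$, so that $\kappa:=\beta-(m-q)/2>0$. Fix $\varepsilon$ with

$$
1/\varepsilon\in\mathbb N,\qquad \varepsilon\le\frac{\kappa}{20m(2\beta+m)}.
$$

Let $J$ be the smallest integer with $2^J\ge L^{1/(2\beta-\kappa)}$. Since $m-q=2\beta-2\kappa$,

$$
L2^{-2J\beta}\to0,\qquad n_J\lesssim L^{1-20m\varepsilon}. \tag{2.1}
$$

With $\gamma=L^{-\beta/(4\beta+2m)}$ define

$$
\mathcal U_L(g)=\big\{f\in\mathscr F:\ \|f-g\|\le\gamma,\ \ L\|\mu_{f,I}-\mu_{g,I}\|_j\le L^{3\varepsilon}e_j(I)\text{ for all }I\in\mathcal I,\ j\le J\big\}. \tag{2.2}
$$

For $f\in\mathcal U_L(g)$ and $h=\Pi_J(f-g)$ we have $\|h_j\|\lesssim\min(\gamma,2^{-j\beta})$. Hence $n_j\|h_j\|^2\lesssim\gamma^{2\kappa/\beta}$, and

$$
|h|_*^2:=\sum_{j\le J}n_j\|h_j\|^2\prec L^{-20\varepsilon}. \tag{2.3}
$$

**2.6. Proposition.** *Let $[a,b]$ be one of $[0,1]$, $[0,\frac12]$ and $[\frac12,1]$, and let $\Theta_L\subset\mathscr F$. Let $g$ be a pilot based on $u|_{[0,a]}$ with*

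$$
\inf_{f\in\Theta_L}\mathrm P_f\big(f\in\mathcal U_L(g)\big)\to1.
$$

*Over $\Theta_L$, observing $u|_{[0,b]}$ is asymptotically equivalent to observing $(u|_{[0,a]},g)$ and then $Y\sim\mathrm N_f(L\mu_{g,[a,b]})$.*

#### 2.3.3. Pilot estimators

**2.7. Lemma.** *A pilot $g$ such that $f\in\mathcal U_L(g)$ with probability tending to one, uniformly over $\mathscr F$, can be computed*

1. *from an observation $Y\sim N(\Pi_Jf,L^{\varepsilon-1}\mathrm{Id})$ in $V_J$, and hence from $Y^0$;*
2. *from $u|_{[0,1/2]}$.*

#### 2.3.4. Proof of the theorem and its corollary

*Proof of Corollary 2.3.* Apply Proposition 2.6 with $[a,b]=[0,1]$, an arbitrary deterministic sequence $g_L$ and $\Theta_L=\mathcal U_L(g_L)$. The second assertion is Lemma 2.7. ∎

*Proof of Theorem 2.2.* We exchange the two halves of the data in turn, as in [20, 8]. Write $\mu^-_f$ and $\mu^+_f$ for the mean occupation densities on $[0,\frac12]$ and $[\frac12,1]$. Let $\hat f$ be the pilot from Lemma 2.7(2).

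By Proposition 2.6 and additivity of weights, $\mathcal E_L$ is asymptotically equivalent to observing

$$
(u|_{[0,1/2]},\hat f),\qquad Y^0\sim\mathrm N_f(L\mu_*),\qquad Y'\sim\mathrm N_f(w),\quad w=L(\mu^+_{\hat f}-\mu_*).
$$

Here $Y^0$ is independent of the other observations. Let $\tilde f$ be the pilot from Lemma 2.7(1) based on $Y^0$. We claim that $w$ may be replaced by $w'=L(\mu^+_{\tilde f}-\mu_*)$.

Condition on everything except $Y'$. With probability tending to one, $f\in\mathcal U_L(\hat f)\cap\mathcal U_L(\tilde f)$. By (2.1), under either weight we may replace $f$ by $\tilde f+h$, where $h=\Pi_J(f-\tilde f)$. This leaves two Gaussian shifts on $V_J$. We have $w\ge L\mu_*$ by Lemma 1.3 and $\|w\|_J\prec L$ by Proposition 2.5. Moreover,

$$
\|w-w'\|_j\lesssim L^{3\varepsilon}(Ln_j)^{1/2}=o(L).
$$

Lemma C.1 gives an isometry $A\colon(V_J,w')\to(V_J,w)$, which depends only on the pilots and satisfies

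$$
w(Ah-h,Ah-h)^{1/2}\prec L^{3\varepsilon}|h|_*.
$$

The isometry identifies the shift with information $w'$ at $h$ with the shift with information $w$ at $Ah$. By (2.3), replacing $Ah$ by $h$ costs $o(1)$ in total variation. This proves the claim.

After this replacement, $u|_{[0,1/2]}$ is independent of $(Y^0,\tilde f,Y')$, and $\hat f$ can be discarded. Conditionally on $\tilde f$, Proposition 2.6 replaces $u|_{[0,1/2]}$ by an observation from $\mathrm N_f(L\mu^-_{\tilde f})$. The error is uniform in the value of $\tilde f$, as in the proof of Corollary 2.3. Adding the last two weights gives $L\mu_{\tilde f}-L\mu_*$, so we have arrived at $\mathcal G_L$. ∎

## Appendix A. Proofs for Section 1

Let $p_t$ be the heat kernel of $\frac12\partial_x^2$ on $\Lambda$, and set

$$
Z(t,x)=\int_0^t\!\!\int_\Lambda p_{t-s}(x-z)\,W(\mathrm ds,\mathrm dz),\qquad \sigma(t)^2=\int_0^t\|p_s\|_{L^2}^2\,\mathrm ds.
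$$

The field $Z$ has law $\mathrm P_0$. For $t\le1$ we have $\|p_t\|_{L^2}\asymp t^{-1/4}$ and $\sigma(t)\asymp t^{1/4}$.

Write $\psi_\sigma$ for the convolution of $\psi$ with $N(0,\sigma^2\mathrm{Id})$, and put $Z^s(t,x)=\mathrm E[Z(t,x)\mid\mathcal F_s]$. For smooth bounded $\psi$ and $a\le t$, Itô's formula gives

$$
\psi(Z(t,x))=\psi_{\sigma(t-a)}(Z^a(t,x))+\int_a^t\!\!\int_\Lambda p_{t-s}(x-z)\,\nabla\psi_{\sigma(t-s)}(Z^s(t,x))\cdot W(\mathrm ds,\mathrm dz). \tag{A.1}
$$

**A.1. Lemma.** *Let $u$ solve (1.1) with reaction term $\chi(x)f(u)$, where $f$ is bounded and $0\le\chi\le1$. Let $\Phi\ge0$ depend only on the restriction of $u$ to $[0,1]\times\mathcal O$, for an arc $\mathcal O$ of length $R$. For every $\alpha>1$,*

$$
\mathrm E[\Phi(u)]\le e^{C(1+R)}\,\mathrm E[\Phi(Z)^\alpha]^{1/\alpha},
$$

*where $C$ depends only on $\alpha$, $m$ and $\|f\|_\infty$.*

*Proof.* Write $u=Z+v$. Since the reaction term is bounded, so are $v$ and $\partial_xv$. Take a cut-off $\zeta$ with two uniformly bounded derivatives, which equals one on $\mathcal O$ and vanishes at distance more than one from it. If $R\ge L-2$, take $\zeta\equiv1$.

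The field $\bar u=Z+\zeta v$ agrees with $u$ on $\mathcal O$. It solves the stochastic heat equation with the adapted drift

$$
b=\zeta\chi f(u)-\zeta'\partial_xv-\tfrac12\zeta''v,\qquad |b|\lesssim1,\qquad \iint|b|^2\lesssim1+R.
$$

By Girsanov's theorem, $\mathrm d\bar W=\mathrm dW+b\,\mathrm dt$ is white noise under a measure $\mathrm Q$ with

$$
\frac{\mathrm d\mathrm P}{\mathrm d\mathrm Q}=\exp\Big(\iint b\cdot\mathrm d\bar W-\frac12\iint|b|^2\Big).
$$

Under $\mathrm Q$ the field $\bar u$ has the law of $Z$. Hölder's inequality completes the proof. ∎

*Proof of Lemma 1.3.* Use the preceding construction for a unit arc around $0$, and let $t\ge1/8$. Denote the densities of $u(t,0)$ and $Z(t,0)$ by $\pi$ and $\pi_0$. Put $X=\iint b\cdot\mathrm d\bar W$ and $\rho(y)=\mathrm E_{\mathrm Q}[X\mid\bar u(t,0)=y]$. Jensen's inequality gives $\pi\ge\pi_0e^{\rho-C}$.

For a test function $\psi$ we have $|\nabla\psi_\sigma|\lesssim\sigma^{-1}|\psi|_{2\sigma}$. Since $\sigma(t)\gtrsim1$, it follows that

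$$
\mathrm E|\nabla\psi_{\sigma(t-s)}(Z^s(t,0))|\lesssim(t-s)^{-1/4}\|\psi\|_{L^1}.
$$

Now use (A.1), Itô's isometry, $|b|\lesssim1$ and $\int p_{t-s}=1$:

$$
\Big|\int\psi\rho\,\pi_0\Big|=\big|\mathrm E_{\mathrm Q}[X\psi(\bar u(t,0))]\big|\lesssim\|\psi\|_{L^1}.
$$

Hence $|\rho|\pi_0\lesssim1$ almost everywhere. On $K$ we have $\pi_0\gtrsim1$, and therefore $\pi\gtrsim1$. The claim follows because $u$ is stationary in space and at least half of every $I\in\mathcal I$ lies in $[1/8,1]$. ∎

## Appendix B. Proofs for Section 2

### B.1. Proof of Proposition 2.5

The first lemma bounds the occupation time on a single unit arc. It uses the moment method for locally non-deterministic fields, see [23].

**B.1. Lemma.** *Let $Q\subset K$ be a cube of side $r\gtrsim L^{-N}$. Let $X$ be the occupation time of $Q$ on the product of $I\in\mathcal I$ with a unit arc. For each $k\in\mathbb N$,*

$$
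\mathrm E[X^k]\prec|I|\,r^{m+q(k-1)}.
$$

*Proof.* Put $d((t,x),(s,z))=|t-s|^{1/2}+|x-z|$. For points $z_i=(t_i,x_i)$ let

$$
d_i=\min\Big(\sqrt{t_i},\ \min_{l<i}d(z_i,z_l)\Big).
$$

Choose a smooth bump $\psi$ with $\psi(z_i)=1$, scaled to the $d$-ball of radius $d_i/2$ around $z_i$. Then $\phi=(\partial_t-\frac12\partial_x^2)\psi$ satisfies $\iint\phi^2\lesssim d_i^{-1}$.

Fix one component of the field. The covariance of $Z(z)$ with $\iint\phi\,\mathrm dW$ equals $\psi(z)$. It is one at $z_i$ and zero at the earlier points. By the Cauchy–Schwarz inequality, the conditional variance of $Z(z_i)$ given $Z(z_1),\dots,Z(z_{i-1})$ is $\gtrsim d_i$. Successive conditioning yields

$$
\mathrm P\big(Z(z_i)\in Q\text{ for all }i\le k\big)\lesssim\prod_{i\le k}\min(1,r^md_i^{-m/2}).
$$

The right-hand side is $\gtrsim L^{-Nmk}$. Lemma A.1 with $\alpha$ close to one therefore gives the same bound for $u$, with $\prec$ in place of $\lesssim$.

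We integrate over $z_k,\dots,z_1$ in this order. A $d$-ball of radius $s$ has volume $\lesssim s^3$, so

$$
\int\min\big(1,r^md(z,z_l)^{-m/2}\big)\,\mathrm dz\prec r^q.
$$

It remains to treat the terms $r^mt_i^{-m/4}$. If $m\le3$, then $\int_It^{-m/4}\,\mathrm dt\lesssim|I|$ for $I\in\mathcal I$. If $m\ge4$, then $0\notin K$ and $\mathrm P(u(t,x)\in K)\lesssim e^{-c/\sqrt t}$. Times below $(\log L)^{-4}$ then contribute negligibly, and $t^{-m/4}\prec1$ at all later times.

Thus each of $z_k,\dots,z_2$ contributes a factor $\prec r^q$, and $z_1$ contributes a factor $\prec|I|r^m$. ∎

The second lemma shows that distant noise has almost no effect on the solution.

**B.2. Lemma.** *Let $f$ be smooth and bounded, with bounded derivatives. Let $\mathcal H$ be generated by the noise on $[0,1]\times\mathcal O$, where $\mathcal O$ contains all points within distance $R\ge1$ of $x$. Then*

$$
\big\|u(t,x)-\mathrm E[u(t,x)\mid\mathcal H]\big\|_{L^k}\le C_ke^{-cR^2},
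$$

*and the constants depend on $f$ only through $\|f\|_\infty$.*

*Proof.* **Step 1: averaging along a path.** Fix a continuous path $(x_s)$ in $\Lambda$ and put

$$
\Psi_t=\int_0^t\chi(x_s)\nabla f(Z(s,x_s))\,\mathrm ds.
$$

Each entry $\psi$ of $\nabla f$ satisfies $|\psi_\sigma|\lesssim\sigma^{-1}$ and $|\nabla\psi_\sigma|\lesssim\sigma^{-2}$. Insert (A.1) into $\Psi_b-\Psi_a$. The $\mathcal F_a$-measurable part is $\lesssim(b-a)^{3/4}$. By the stochastic Fubini theorem, the remainder is a stochastic integral over $[a,b]$. Its integrand at time $s$ has $L^2(\Lambda)$-norm

$$
\lesssim\int_s^b(t-s)^{-1/2}(t-s)^{-1/4}\,\mathrm dt\lesssim(b-a)^{1/4}.
$$

Consequently $\|\Psi_b-\Psi_a\|_{L^k}\le C\sqrt k\,(b-a)^{3/4}$ for all $k$. By Kolmogorov's criterion, the Hölder seminorm $[\Psi]_{2/3}$ is sub-Gaussian, uniformly in the path.

Let $U$ solve $\mathrm dU=\mathrm d\Psi\,U$, started from the identity at any time. Young's inequality shows that $|U|$ at most doubles on an interval of length $c[\Psi]_{2/3}^{-3/2}$, see [16]. Thus

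$$
|U|\le C\exp\big(C[\Psi]_{2/3}^{3/2}\big),
$$

and all moments of $U$ are bounded. Let $U^u$ be the same matrix with $u$ in place of $Z$. If the range of the path has length $R'$, Lemma A.1 gives $\|U^u\|_{L^k}\le C_ke^{CR'}$.

**Step 2: the Malliavin derivative.** The solution is Malliavin differentiable [19, Section 2.4], and

$$
\mathcal D_{a,z}u(t,x)=p_{t-a}(x-z)\,\mathrm{Id}+\int_a^t\!\!\int_\Lambda p_{t-s}(x-y)\chi(y)\nabla f(u(s,y))\,\mathcal D_{a,z}u(s,y)\,\mathrm dy\,\mathrm ds.
$$

Iterating this equation shows that $\mathcal D_{a,z}u(t,x)$ equals $p_{t-a}(x-z)$ times the average of $U^u$ over a Brownian bridge from $(a,z)$ to $(t,x)$.

Lift the bridge to $\mathbb R$. Its range is at most its displacement plus the range of a bridge from $0$ to $0$, and the latter has Gaussian tails. Minkowski's inequality and Step 1 therefore give

$$
\|\mathcal D_{a,z}u(t,x)\|_{L^k}\le C_k\,p_{2(t-a)}(x-z).
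$$

**Step 3: the Poincaré inequality.** For $k\ge2$, the Gaussian Poincaré inequality [21] states that

$$
\|F-\mathrm EF\|_{L^k}\le C_k\big\|\,\|\mathcal DF\|_{L^2}\big\|_{L^k}.
$$

Apply it conditionally on $\mathcal H$, to the noise outside $\mathcal O$. By Step 2, the norm in the statement is at most

$$
C_k\Big(\int_0^1\!\!\int_{|z|\ge R}p_{2s}(z)^2\,\mathrm dz\,\mathrm ds\Big)^{1/2}\le C_k'e^{-cR^2}.\qquad∎
$$

*Proof of Proposition 2.5.* Mollifications of $f$ converge boundedly and almost everywhere. For fixed $L$, the corresponding laws converge in total variation by Girsanov's theorem. It therefore suffices to prove the bounds for $f$ as in Lemma B.2, with constants that depend only on $\|f\|_\infty$.

The forms in question are block diagonal over the cubes $Q$ of generation $j$, which have side $r\asymp2^{-j}$. The blocks have bounded size. In an orthonormal polynomial basis their entries are $r^{-m}\ell(\varphi)$, where $\varphi$ is bounded, supported in $Q$ and $Cr^{-1}$-Lipschitz on $Q$. There are polynomially many entries, so we may treat them separately. Lemma B.1 with $k=1$ gives the bound on $\mathrm E\ell$.

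Fix $\eta\in(0,1/2)$ and put $R=L^\eta$. Divide $\mathcal O$ into $L'$ unit arcs. On each arc, let $\tilde u$ be the conditional expectation of $u$ given the noise within distance $R$ of that arc. For $s>0$, Lemma A.1 gives

$$
\mathrm P\big(\operatorname{dist}(u(t,x),\partial Q)\le s\big)\lesssim(st^{-1/4})^{1/2}.
$$

Take $s=e^{-cR^2/2}$ and use Lemma B.2. It follows that, for every $k$,

$$
\int_0^1\|\varphi(u(t,x))-\varphi(\tilde u(t,x))\|_{L^k}\,\mathrm dt\quad\text{is negligible.} \tag{B.1}
$$

Let $X_i$ be the integral of $\varphi(\tilde u)$ over $I$ and the $i$-th arc. These variables split into $O(R)$ classes, each consisting of independent variables. Rosenthal's inequality and Lemma B.1 give, for $k\ge2$,

$$
\Big\|\sum_i(X_i-\mathrm EX_i)\Big\|_{L^k}\prec R\Big[(L'|I|r^{m+q})^{1/2}+r^q(L'|I|r^{m-q})^{1/k}\Big]\lesssim R\big[(L'|I|r^{m+q})^{1/2}+r^q\big].
$$

Multiply by $r^{-m}$ and note that $r^{q-m}\asymp n_j$. Since $\eta$ is arbitrary, this proves the fluctuation bound.

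For the last assertion, interpolate by $\chi_\theta=\chi+\theta(1-\chi)$. Girsanov's theorem gives

$$
\frac{\mathrm d}{\mathrm d\theta}\mathrm E_\theta[\ell(\varphi)]=\mathrm E_\theta\Big[\ell(\varphi)\iint(1-\chi)f(u)\cdot\mathrm dW\Big].
$$

By (B.1), we can replace $\ell(\varphi)$ by $\sum_iX_i$ at negligible cost. This sum is a function of the noise in a region where $\chi=1$. It is thus a constant plus a stochastic integral over that region, and so it is orthogonal to the second factor. At $\theta=1$ the mean is $L'\mu_{f,I}(\varphi)$. ∎

### B.2. Proof of Proposition 2.6

We include the randomisation of $g$ in $\mathcal F_a$.

**Step 1: the weights.** Put $k_0=1/\varepsilon$. For large $L$, divide $[a,b]$ into consecutive intervals $I_0,\dots,I_{k_0}\in\mathcal I$, where $I_k$ has length

$$
\delta_k=\lceil L^{1-k\varepsilon}\rceil/(4L),\qquad k\ge1,
$$

and $I_0$ has the remaining length $\delta_0\asymp1$. On $V_J$ define the forms

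$$
H_k=\ell_{I_k},\qquad \bar H_k=L\mu_{g,I_k},\qquad D(v,v')=L^{10\varepsilon}\sum_jn_j\langle v_j,v_j'\rangle,\qquad \Sigma_k=\bar H_k+D.
$$

Write $|v|_k^2=\Sigma_k(v,v)$. Start with $A_0=\mathrm{Id}$. Given $A_k$, let

$$
\Xi_k(v,v')=(H_k-\bar H_k)(A_kv,A_kv').
$$

Suppose that $k<k_0$ and $|\Xi_k(v,v)|\le\frac12|v|_{k+1}^2$ for all $v$. We then take $A_{k+1}$ from Lemma C.1, so that

$$
|A_{k+1}v|_{k+1}^2=|v|_{k+1}^2-\Xi_k(v,v). \tag{B.2}
$$

If the bound on $\Xi_k$ fails, we set $A_{k+1}=\mathrm{Id}$. In either case $A_k$ is known at the start of $I_k$, preserves every $V_j$, and satisfies $|A_kv|_k^2\le2|v|_k^2$.

**Step 2: an exactly Gaussian experiment.** Adjoin an independent Brownian motion $B'$ and an independent standard Gaussian vector $\xi$, both in $V_J$. Define $S$ on $[a,b]$ by $S_a=0$ and, for $t\in I_k$,

$$
\langle v,\mathrm dS_t\rangle=\int_\Lambda(A_kv)(u)\cdot\big(W^0(\mathrm dt,\mathrm dx)-g(u)\,\mathrm dx\,\mathrm dt\big)+\delta_k^{-1/2}\langle D^{1/2}A_kv,\mathrm dB'_t\rangle.
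$$

Let $\mathrm P_f^g$ be the law under which the reaction function is $f$ before time $a$ and $g$ afterwards. Under this law $S$ is a martingale. Put $\Sigma=\sum_k\Sigma_k+D$. Let $\tau$ be the first time at which $\Sigma-\langle S\rangle$ is not positive definite, with $\tau=b$ if there is no such time. With $h=\Pi_J(f-g)$, set

$$
S^*=S_\tau+(\Sigma-\langle S\rangle_\tau)^{1/2}\xi,\qquad \mathrm d\mathrm Q_f=\exp\big(\langle h,S^*\rangle-\tfrac12\Sigma(h,h)\big)\,\mathrm d\mathrm P_f^g.
$$

The conditional law of $\mathrm P_f^g$ given $\mathcal F_a$ does not depend on $f$, and neither does the statistic $S^*$. By Lemma C.2, the experiment $(\mathrm Q_f)$ is equivalent to observing $(u|_{[0,a]},g)$ and then the Gaussian shift on $V_J$ with information $\Sigma$ and parameter $h$.

**Step 3: size of the weights.** By Proposition 2.5 there is a sequence $a_L\prec1$ such that the following event has $\mathrm P_f$-probability tending to one, uniformly over $\Theta_L$:

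$$
f\in\mathcal U_L(g)\quad\text{and}\quad\|H_k-L\mu_{f,I_k}\|_j\le a_Le_j(I_k)\ \text{ for all }k\le k_0,\ j\le J.
$$

The estimates in this step hold deterministically on this event.

Put $w_{kj}=L\delta_k+L^{10\varepsilon}n_j$. Lemma 1.3 and Proposition 2.5 give

$$
\sum_jw_{kj}\|v_j\|^2\lesssim|v|_k^2\prec\sum_jw_{kj}\|v_j\|^2. \tag{B.3}
$$

For $i\le j$, $v\in V_i$ and $v'\in V_j$ we claim that

$$
|(H_k-\bar H_k)(v,v')|\prec L^{3\varepsilon}\big((L\delta_k+n_i)n_j\big)^{1/2}\|v\|\,\|v'\|.
$$

If $n_j\le L\delta_k$, this follows from $\|H_k-\bar H_k\|_j\prec L^{3\varepsilon}e_j(I_k)$. Otherwise, apply the Cauchy–Schwarz inequality to the non-negative forms $H_k$ and $\bar H_k$ separately. Both have norm $\prec L\delta_k+n_l$ on $V_l$, which proves the claim.

Now decompose $v,v'\in V_j$ into their $O(\log L)$ levels. Since $n_j/w_{kj}$ is non-decreasing in $j$, the claim and (B.3) yield

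$$
|(H_k-\bar H_k)(v,v')|\prec L^{3\varepsilon}(n_j/w_{kj})^{1/2}|v|_k|v'|_k\le L^{-2\varepsilon}|v|_k|v'|_k. \tag{B.4}
$$

In particular, $H_k\le2\Sigma_k$ for large $L$. For $k<k_0$, (B.3) also gives $|v|_k^2\prec L^\varepsilon|v|_{k+1}^2$. Thus, on $V_j$,

$$
|\Xi_k(v,v')|\prec L^{4\varepsilon}(n_j/w_{kj})^{1/2}|v|_{k+1}|v'|_{k+1}\le L^{-\varepsilon}|v|_{k+1}|v'|_{k+1}.
$$

Hence (B.2) holds at every stage. Apply the bound of Lemma C.1 to each $h_j$. Since $w_{k+1,j}\lesssim w_{kj}$,

$$
|A_{k+1}h-h|_{k+1}\prec L^{4\varepsilon}\sum_j(n_j/w_{kj})^{1/2}w_{k+1,j}^{1/2}\|h_j\|\prec L^{4\varepsilon}|h|_*. \tag{B.5}
$$

By (B.2), the quadratic variation telescopes:

$$
\langle S\rangle_b(v,v)=\sum_k\big(|A_kv|_k^2+\Xi_k(v,v)\big)=\sum_k\Sigma_k(v,v)+\Xi_{k_0}(v,v).
$$

Since $L\delta_{k_0}\le1$, we have $|v|_{k_0}^2\prec D(v,v)$. Then (B.4) gives $-D/2\le\Xi_{k_0}\le D/2$. Therefore

$$
D/2\le\Sigma-\langle S\rangle_b\le2D,\qquad \tau=b.
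$$

**Step 4: comparison of the laws.** Under $\mathrm P_f$, extended by the auxiliary variables, the density of $\mathrm Q_f$ is a stochastic exponential. For this purpose we regard $\xi$ as the endpoint of a further Brownian motion, run after time $b$.

The quadratic variation of the exponent is the squared $L^2$-distance between the drifts. On the event of Step 3 it is at most

$$
\sum_k\big(4|A_kh-h|_k^2+D(A_kh,A_kh)\big)+2L\|f-g-h\|_\infty^2+2D(h,h).
$$

Here $D(h,h)=L^{10\varepsilon}|h|_*^2$ and $D(A_kh,A_kh)\le2D(h,h)+2|A_kh-h|_k^2$. By (2.1), (2.3) and (B.5), the whole expression tends to zero. The density therefore tends to one in probability. Scheffé's lemma gives $\|\mathrm P_f-\mathrm Q_f\|_{\rm TV}\to0$, uniformly over $\Theta_L$.

Finally, $\Sigma=L\mu_{g,[a,b]}+(k_0+2)D$. The shift with information $\Sigma$ is equivalent to two independent shifts, one for each summand. The second is within $o(1)$ of pure noise, because $D(h,h)\to0$. The first is equivalent to $\mathrm N_{g+h}(L\mu_{g,[a,b]})$ by sufficiency. By (2.1), this law is within $o(1)$ of $\mathrm N_f(L\mu_{g,[a,b]})$. ∎

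### B.3. Proof of Lemma 2.7

**Part 1.** Take $j\le J$ with $2^j\asymp L^{1/(2\beta+m)}$. Then

$$
\mathrm E\|\Pi_jY-f\|^2\lesssim2^{jm}L^{\varepsilon-1}+2^{-2j\beta}=o(\gamma^2).
$$

To estimate the measures $\mu_{f,I}$, we simulate the equation. Let $L'=\lfloor L^{1-2\varepsilon}\rfloor$, and let $\chi$ be the indicator of an arc of length $3L'$. For $v\in V_J$, let $\mathrm P'_v$ be the law of the solution with reaction term $\chi(x)(f_*+v)(u)$. Its density with respect to $\mathrm P'_0$ is

$$
\exp\big(\langle v,S_1\rangle-\tfrac12\langle S\rangle_1(v,v)\big),
$$

where $S$ is the score martingale and $\langle S\rangle_1$ is the occupation measure on the arc.

For $v=\Pi_Jf$, (2.1) shows that $\mathrm P'_v$ is within $o(1)$ of the law with reaction term $\chi f$. Under that law, Proposition 2.5 gives

$$
\|\langle S\rangle_1\|_J\prec L'+n_J\lesssim L^{1-2\varepsilon}.
$$

Apply Lemma C.2 under $\mathrm P'_0$ with $\Sigma=L^{1-\varepsilon}\mathrm{Id}$, stopping when $\Sigma-\langle S\rangle$ ceases to be positive definite. The resulting experiment $(\mathrm Q_v)$ is equivalent to observing $N(v,L^{\varepsilon-1}\mathrm{Id})$. The path laws under $\mathrm Q_v$ and $\mathrm P'_v$ agree up to the stopping time. For $v=\Pi_Jf$, the probability of stopping early tends to zero. Hence there is a Markov kernel, not depending on $f$, that turns $Y$ into a field whose law is within $o(1)$ of the law with reaction term $\chi f$.

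Let $\hat\nu_I$ be $L/L'$ times the occupation measure of this field on $I$ and the middle third of the arc. By Proposition 2.5, with probability tending to one,

$$
\|\hat\nu_I-L\mu_{f,I}\|_j\le\tfrac13L^{3\varepsilon}e_j(I)\qquad\text{for all }I\in\mathcal I,\ j\le J.
$$

The set $\mathscr F$ is totally bounded in the supremum norm. For fixed $L$, the map $f\mapsto\mu_{f,I}$ is uniformly continuous in total variation by (1.2). Thus, with probability tending to one, a sufficiently fine finite net of $\mathscr F$ contains an element $g$ with

$$
\|g-\Pi_jY\|\le\gamma/2,\qquad \|\hat\nu_I-L\mu_{g,I}\|_l\le\tfrac12L^{3\varepsilon}e_l(I)\quad\text{for all }I\in\mathcal I,\ l\le J.
$$

Choose the first such element, or a fixed element if there is none. The triangle inequality gives $f\in\mathcal U_L(g)$.

**Part 2.** By Part 1, it suffices to construct from $u|_{[0,1/2]}$ a variable whose law is within $o(1)$ of $N(v,L^{\varepsilon-1}\mathrm{Id})$, where $v=\Pi_Jf$.

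Put $s=1/\varepsilon$ and $\lambda=L/\log L$. Choose consecutive intervals $I_1,\dots,I_s\in\mathcal I$ in $[\frac14,\frac12]$, each of length at least $\varepsilon/8$. Choose $J'$ with $2^{J'-J}\asymp L^\varepsilon$, so that $n_{J'}\lesssim L^{1-19m\varepsilon}$. By Lemma 1.3 and Proposition 2.5, with probability tending to one,

$$
\ell_{I_i}(Q)\ge\lambda|Q|\qquad\text{for all }i\le s\text{ and all cubes }Q\text{ of generation }J'. \tag{B.6}
$$

Fix $i$. For each such $Q$, integrate $\mathbf 1_Q(u)$ against $W^0$ during $I_i$, and stop when the occupation time of $Q$ in $I_i$ reaches $\lambda|Q|$. If this level is not reached, add independent Gaussian noise with the missing variance. Divide the result by $\lambda|Q|$. These values define a piecewise constant function $X_i$.

The martingale parts are orthogonal for different cubes and components. By Lemma C.2,

$$
X_i=B_if+\lambda^{-1/2}\xi_i.
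$$

Here $\xi_i$ is standard Gaussian in the space of piecewise constant functions, and it is independent of everything before $I_i$. The linear operator $B_i$ is observable. On the event (B.6), the value of $B_if$ on $Q$ is an average of $f$ under a probability measure on $Q$.

Let $T_i=\mathrm{Id}-\Pi_JB_i$ on $V_J$ if (B.6) holds for this $i$, and $T_i=0$ otherwise. Equivalence of norms for polynomials of bounded degree gives $\|T_i\|\lesssim2^{J-J'}\lesssim L^{-\varepsilon}$. Define

$$
X=\sum_{i=1}^sT_1\cdots T_{i-1}\Pi_JX_i.
$$

On the event (B.6) the signal terms telescope, and

$$
X=v+\rho+\lambda^{-1/2}\sum_{i=1}^sT_1\cdots T_{i-1}\Pi_J\xi_i,\qquad \|\rho\|\lesssim\|T_1\cdots T_sv\|+2^{-J\beta}=o(L^{-1/2}).
$$

Given the past, the $i$-th noise term is centred Gaussian with a known covariance that is at most $\mathrm{Id}$. Add conditionally independent Gaussian noise to bring each covariance up to $\mathrm{Id}$. The completed terms are independent standard Gaussian vectors in $V_J$.

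Finally add one more independent vector with law $N(0,\lambda^{-1}\mathrm{Id})$. Conditioning on everything else shows that removing $\rho$ changes the law by $o(1)$, since $\lambda\|\rho\|^2\to0$. The result is within $o(1)$ of $N(v,(s+1)\lambda^{-1}\mathrm{Id})$. For large $L$, further noise raises the variance to $L^{\varepsilon-1}$. ∎

### B.4. Proof of Theorem 2.4

We compare Bayes risks for the recovery of random signs, following the scheme of Brown and Zhang [5]. Note that $m\ge7$.

Fix a small $\vartheta>0$. Divide $K$ into $n$ cubes of side $r$, where $Lr^{m-6}\to\vartheta^2$. Let $\phi_1,\dots,\phi_n$ be rescaled copies of one smooth bump $0\le\phi\le1$, supported in the interiors of these cubes. Let $\mathbf e$ be the first unit vector, and put

$$
f_\omega=f_*+a\sum_{i\le n}\omega_i\phi_i\,\mathbf e,\qquad a=c_0r^{(m-6)/2},\qquad\omega\in\{-1,1\}^n.
$$

Since $\beta\le(m-6)/2$, these functions belong to $\mathscr F$ for a small constant $c_0$ and all large $L$. We have $La^2\asymp\vartheta^2$. All constants below are independent of $\vartheta$.

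Call an estimator $\hat\omega\in\{-1,1\}^n$ successful if $\sum_i\omega_i\hat\omega_i\ge0$.

**Step 1: white noise.** Under $\mathrm N_{f_\omega}(Lw)$, the signs are observed independently in Gaussian noise, with signal-to-noise amplitude $\asymp\vartheta/\sqrt n$. Estimate each sign by the sign of its observation. By the Berry–Esseen theorem, the success probability is at least

$$
\tfrac12+c\vartheta-o(1)
$$

for every $\omega$.

**Step 2: the range of $u$.** Cover $[0,1]\times\Lambda$ by $O(Lr^{-6})$ rectangles of size $r^4\times r^2$. The increments of $Z$ have variance $\lesssim|t-s|^{1/2}+|x-z|$. By Kolmogorov's criterion, the oscillation of $Z$ on each rectangle has $L^m$-norm $O(r)$. The oscillation of $u-Z$ is $O(r^2)$, because the reaction term is bounded.

The image of a rectangle meets at most $(2+\operatorname{osc}u/r)^m$ cubes. The number $n'$ of cubes visited by $u$ therefore satisfies

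$$
\mathrm E_{f_\omega}[n']\lesssim Lr^{-6}\lesssim\vartheta^2n.
$$

**Step 3: the reaction-diffusion experiment.** Give $\omega$ the uniform prior and put $X_i=a\iint\phi_i(u)\,\mathbf e\cdot\mathrm dW^0$. By (1.2), the likelihood is proportional to $\exp(\sum_i\omega_iX_i)$. Under the posterior the signs are thus independent, with means $\tanh X_i$.

Itô's isometry gives

$$
\mathrm E\sum_iX_i^2\le2La^2+2(La^2)^2\lesssim\vartheta^2.
$$

Almost surely $X_i=0$ for every cube that is not visited. By Step 2 and the Cauchy–Schwarz inequality,

$$
\mathrm E\sum_i|X_i|\lesssim\vartheta^2\sqrt n.
$$

Let $\hat\omega$ be any randomised estimator, and condition on the data and on $\hat\omega$. Then $\sum_i\omega_i\hat\omega_i$ is a sum of independent signs. Its mean is at most $\sum_i|X_i|$, and its variance is at least $n-\sum_iX_i^2$. The Berry–Esseen theorem bounds the Bayes success probability by

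$$
\tfrac12+C\vartheta^2+o(1).
$$

Together with Step 1, this shows that the lower limit of the deficiency is at least $c\vartheta-C\vartheta^2$. This is positive for small $\vartheta$. The last assertion of the theorem follows because $\mathcal G_L$ contains $Y^0$. ∎

## Appendix C. Technical tools

**C.1. Lemma.** *Let $V_0\subset\dots\subset V_J$ be nested Euclidean spaces with norm $|\cdot|$. Let $\Xi$ be a symmetric form with*

$$
|\Xi(v,v')|\le\theta_j|v||v'|\ \text{ on }V_j,\qquad\theta_0\le\dots\le\theta_J\le\tfrac12.
$$

*Then there is a linear map $A$, depending continuously on $\Xi$ and preserving every $V_j$, such that*

$$
|Av|^2=|v|^2-\Xi(v,v),\qquad |Av-v|\le4(j+1)\theta_j|v|\quad\text{for }v\in V_j.
$$

*Proof.* We use the block Cholesky factorisation. Suppose that the factor $A'$ has been constructed on $V_{j-1}$. Then $\|(A')^{-1}\|\le\sqrt2$. Write $\Xi|_{V_j}$ in blocks with respect to $V_{j-1}$ and its orthogonal complement in $V_j$. Extend $A'$ by

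$$
\begin{pmatrix}A'&X\\0&Y\end{pmatrix},\qquad X=-(A'^{\top})^{-1}\Xi_{12},\qquad Y=(\mathrm{Id}-\Xi_{22}-X^\top X)^{1/2}.
$$

The square root exists because its argument is a Schur complement of $\mathrm{Id}-\Xi>0$. We have $\|X\|\le\sqrt2\,\theta_j$ and $\|Y-\mathrm{Id}\|\le\theta_j+2\theta_j^2\le2\theta_j$. The $j$-th block column of $A-\mathrm{Id}$ therefore has norm at most $4\theta_j$. Summing over the columns proves the claim. ∎

Completing a martingale to a fixed quadratic variation is a classical device in martingale limit theory, see for instance [3].

**C.2. Lemma.** *Under $\mathrm P$, let $S$ be a continuous local martingale in a Euclidean space, started at zero at time $a$. Let $\Sigma$ be a positive definite $\mathcal F_a$-measurable form, and let $\tau$ be a bounded stopping time with $\langle S\rangle_\tau\le\Sigma$. For an independent standard Gaussian vector $\xi$, put*

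$$
S^*=S_\tau+(\Sigma-\langle S\rangle_\tau)^{1/2}\xi.
$$

*Conditionally on $\mathcal F_a$, we have $S^*\sim N(0,\Sigma)$, and the measures*

$$
\mathrm d\mathrm Q_v=\exp\big(\langle v,S^*\rangle-\tfrac12\Sigma(v,v)\big)\,\mathrm d\mathrm P
$$

*form an experiment equivalent to the Gaussian shift with information $\Sigma$.*

*Proof.* Condition on $\mathcal F_a$. Integrating the density over $\xi$ leaves

$$
\exp\big(\langle v,S_\tau\rangle-\tfrac12\langle S\rangle_\tau(v,v)\big).
$$

This has mean one, because the quadratic variation is bounded. Hence $S^*$ has the Laplace transform of $N(0,\Sigma)$. By the factorisation criterion, $S^*$ is sufficient for $(\mathrm Q_v)$. Its law under $\mathrm Q_v$ is $N(\Sigma v,\Sigma)$. ∎
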